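\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\norm}[1]{\| #1\|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\def\pa{\partial}
\def\veps{\varepsilon}
\def\vphi{\varphi}

\begin{document}

\title[Minimal mass blowup for NLS with rotation]{Threshold and Classification of Minimal Mass Blowup for Nonlinear Schr\"odinger Equation with a Rotating Anisotropic Trap}
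\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing mass-critical NLS with an angular momentum term and a smooth subquadratic potential. This covers anisotropic harmonic traps rotating at any speed. We show in all dimensions that the mass of the free ground state $Q$ is the threshold for blowup, and that the threshold is attained. We then classify the solutions that blow up with this mass: there is exactly one for each blowup time, blowup point, terminal velocity, concentration speed and phase. This extends Merle's theorem to equations with no pseudo-conformal symmetry. The proof uses virial identities at the threshold, a blowup profile of arbitrarily high order, and a polynomial $L^2$ bound for the linearized flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}
Consider the mass-critical nonlinear Schr\"odinger equation with rotation (RNLS) in $\R^{1+n}$, $n\ge1$,
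\begin{equation}\label{e:rnls}
iu_t=-\frac12\Delta u+V(x)u-\lambda|u|^{p-1}u+iA\cdot\nabla u,\qquad u(0)=u_0\in\Sigma,
\end{equation}
where $p=1+4/n$, $\lambda>0$ and $\Sigma=H^1\cap L^2(|x|^2dx)$. The model case is
\begin{equation}\label{e:model}
V(x)=\frac12\sum_{j=1}^n\gamma_j^2x_j^2,\qquad A(x)=\Omega\,(-x_2,x_1,0,\dots,0).
\end{equation}
For $n=2$ it describes an attractive Bose-Einstein condensate in a trap with frequencies $\gamma_j>0$ that rotates at speed $\Omega$, see \cite{AMS}. The flow conserves the mass $\norm{u}_2^2$ and the energy
\[
E_{A,V}(u)=\int\Big(\frac12|\nabla u|^2+V|u|^2-\frac{2\lambda}{p+1}|u|^{p+1}+i\bar uA\cdot\nabla u\Big).
\]
Let $Q\in H^1$ be the positive radial solution of
\[
-\frac12\Delta Q+Q=\lambda Q^p .
\]

For an isotropic trap, $\gamma_1=\dots=\gamma_n$, Basharat, Hajaiej, Hu and Zheng \cite[Theorem 1.1]{BHHZ} proved that solutions are global if $\norm{u_0}_2<\norm Q_2$, and that blowup occurs at every level $\norm{u_0}_2\ge\norm Q_2$. Their proof uses the conservation of angular momentum and a closed o.d.e.\ for the variance. Both fail for a general trap, and they left the threshold for a fast rotating anisotropic trap as an open question. We work under the following assumption.

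\begin{hypothesis}\label{hyp}
The potential $V$ is real and smooth, with $\pa^\alpha V\in L^\infty$ for $|\alpha|\ge2$, and $A(x)=Mx$ with $M$ a real skew-symmetric matrix.
\end{hypothesis}

No sign or symmetry is required of $V$, and $M$ may be arbitrarily large. Constant magnetic fields correspond to $V=\frac12|A|^2$. Our first theorem answers the mass-critical case of the question in \cite{BHHZ}.

\begin{theorem}[threshold]\label{t:threshold}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item[(a)] If $u_0\in\Sigma$ and $\norm{u_0}_2<\norm Q_2$, the solution of \eqref{e:rnls} is global.
\item[(b)] For every $c\ge\norm Q_2$ there is $u_0\in\Sigma$ with $\norm{u_0}_2=c$ whose solution blows up in finite time.
\end{enumerate}
\end{theorem}

Part (a) and the case $c>\norm Q_2$ follow from classical arguments, and we claim no novelty for them; compare \cite{W83,AMS,Dinh}. The delicate case is $c=\norm Q_2$. Our main theorem determines \emph{all} blowup solutions at this level. Given $T\in\R$ and
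\[
\ba=(x_0,\zeta,\mu,\theta_0)\in\mathcal P:=\R^n\times\R^n\times(0,\infty)\times(\R/2\pi\mathbb Z),
\]
write $\tau=T-t$ and
\[
S_\ba(t,x)=\frac1{(\mu\tau)^{n/2}}\,Q\Big(\frac{x-x_0+\tau\zeta}{\mu\tau}\Big)
\exp i\Big(\theta_0+\frac1{\mu^2\tau}-\frac{|x-x_0|^2}{2\tau}\Big).
\]

\begin{theorem}[classification]\label{t:main}
Assume Hypothesis \ref{hyp} and let $T\in\R$.
\begin{enumerate}
\item[(a)] For each $\ba\in\mathcal P$, the equation in \eqref{e:rnls} has exactly one maximal $\Sigma$-solution $u_\ba$ such that $\norm{u_\ba(t)-S_\ba(t)}_2\to0$ as $t\nearrow T$. It satisfies $\norm{u_\ba}_2=\norm Q_2$, it blows up at time $T$, and
\begin{equation}\label{e:asymp}
\norm{u_\ba-S_\ba}_2+\tau\norm{\nabla(u_\ba-S_\ba)}_2=O(\tau).
\end{equation}
\item[(b)] If a solution $u\in C([t_0,T),\Sigma)$ with $\norm u_2=\norm Q_2$ blows up at time $T$, then $u=u_\ba$ for exactly one $\ba\in\mathcal P$.
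\end{enumerate}
\end{theorem}

Part (b) assumes nothing about the symmetry, blowup rate or profile of $u$. The rate and the possible energies follow from it. Let $V_e=V-\frac12|A|^2$ be the effective potential.

\begin{corollary}\label{c:energy}
Let $u=u_\ba$ be as in Theorem \ref{t:main}(b). Then
\[
\norm{\nabla u(t)}_2=\frac{\norm{\nabla Q}_2}{\mu\tau}+O(\tau),\qquad
E_{A,V}(u)=\frac{\mu^2}2\norm{xQ}_2^2+\Big(\frac{|\zeta|^2}2+V_e(x_0)\Big)\norm Q_2^2 .
\]
Hence the energies of minimal mass blowup solutions form the interval $(\norm Q_2^2\inf V_e,\infty)$. For \eqref{e:model}, this is $(0,\infty)$ if $|\Omega|\le\min(\gamma_1,\gamma_2)$, and $\R$ otherwise.
\end{corollary}

Let us compare with earlier work. For $V=A=0$ the functions $S_\ba$ are exact solutions, and Theorem \ref{t:main} is due to Merle \cite{Me93}. His theorem carries over to equations that an explicit change of variables reduces to the free one, such as the isotropic trap without rotation \cite{Car02} or with rotation \cite{BHZ}. For general potentials and $A=0$, minimal mass blowup solutions were constructed by Banica, Carles and Duyckaerts \cite{BCD} for bounded $V$ and $n\le2$, and by Matsui \cite{Ma20,Ma21} in all dimensions. Matsui allows nonnegative subquadratic potentials, as well as rougher ones than ours. A rotation of coordinates extends these constructions to $A\neq0$ when $V$ is invariant under $e^{tM}$, but this excludes \eqref{e:model} with $\gamma_1\ne\gamma_2$. These are existence results. The closest classification result is that of Rapha\"el and Szeftel \cite{RS}, who treat the nonlinearity $k(x)|u|^2u$ in $\R^2$, with no potential, at a nondegenerate maximum of $k$. To our knowledge, the uniqueness and classification in Theorem \ref{t:main} are new even for an anisotropic harmonic trap at rest.

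Our plan follows \cite{RS}: we show that every minimal mass blowup solution is very close to an approximate solution, and then prove uniqueness among such solutions. We also use Banica's inequality \cite{Ba}, Merle's backward compactness construction \cite{Me90}, and profile expansions in the spirit of \cite{RS,LMR}. Two difficulties have to be overcome. First, the concentration speed and a first rate of convergence must be obtained from the mass constraint alone. We do this in Section \ref{s:class} with exact moment identities. Second, for large $n$ the derivative of the nonlinearity is only H\"older continuous of order $4/n$, so the difference of two solutions cannot be estimated directly in $H^1$. We therefore build a profile of arbitrary order $N$ in Section \ref{s:profile}, and show in Section \ref{s:energy} that a modest rate of convergence to it improves itself to order $N-3$. In Section \ref{s:unique} we prove uniqueness in $L^2$, using a bound on the linearized flow whose exponent does not depend on $N$.

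\section{Preliminaries}\label{s:prelim}
After multiplying $u$ and $Q$ by $\lambda^{n/4}$, we may take $\lambda=1$. We write
\begin{gather*}
(g,h)=\Re\int g\bar h,\qquad \bj(g)=\Im(\bar g\nabla g),\qquad m=\norm Q_2^2,\\
f(a)=|a|^{p-1}a,\qquad E_0(g)=\frac12\norm{\nabla g}_2^2-\frac2{p+1}\int|g|^{p+1}.
\end{gather*}
The differential $f'(a)$ is a symmetric real-linear map of $\mathbb C$. With $\sigma=\min(1,4/n)$,
\begin{equation}\label{e:holder}
|f'(a)-f'(b)|\lesssim|a-b|^\sigma(|a|+|b|)^{p-1-\sigma}.
\end{equation}

\subsection{Wellposedness and Strichartz estimates}
The substitution $\psi(t,x)=u(t,e^{-tM}x)$ turns \eqref{e:rnls} into
\begin{equation}\label{e:psi}
i\psi_t=-\frac12\Delta\psi+U(t,x)\psi-f(\psi)
\end{equation}
with $U(t,x)=V(e^{-tM}x)$, cf.\ \cite{AMS}. This $U$ is \emph{subquadratic}, by which we mean that it is real and smooth and that, locally uniformly in $t$,
\[
|\pa_x^\alpha U|\le C_\alpha\quad(|\alpha|\ge2),\qquad|\pa_tU|\le C\la x\ra^2 .
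\]
The following facts are known; see \cite[Section 2]{Car11}, which builds on \cite{Fu}.

\begin{proposition}\label{p:lwp}
Let $U$ be subquadratic and $r=p+1$.
\begin{enumerate}
\item[(a)] For data in $\Sigma$, equation \eqref{e:psi} has a unique maximal solution in $C(I,\Sigma)\cap C^1(I,\Sigma^*)$. Its mass is conserved. If it ceases to exist at a finite time, then $\norm{\nabla\psi(t)}_2\to\infty$ there.
\item[(b)] If $i\vphi_t=-\frac12\Delta\vphi+U\vphi+G_1+G_2$ on $I\ni t_0$, then
\begin{equation}\label{e:strich}
\norm\vphi_{L^\infty_tL^2_x}+\norm\vphi_{L^r_{t,x}}\le C\big(\norm{\vphi(t_0)}_2+\norm{G_1}_{L^{r'}_{t,x}}+\norm{G_2}_{L^1_tL^2_x}\big),
\end{equation}
uniformly over subintervals $I$ of a fixed compact interval.
\end{enumerate}
\end{proposition}

On bounded subsets of $H^1$ we have $\norm{f(g)-f(h)}_{r'}\lesssim\norm{g-h}_r$. Since $r'<r$, applying \eqref{e:strich} on short subintervals shows that two solutions on a compact interval satisfy
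\begin{equation}\label{e:lip}
\sup_t\norm{\psi_1(t)-\psi_2(t)}_2\le C\norm{\psi_1(t_0)-\psi_2(t_0)}_2 ,
\end{equation}
where $C$ depends on the solutions only through their $L^\infty_tH^1_x$ norms.

\subsection{The ground state}
We have $E_0(Q)=0$, and the sharp Gagliardo-Nirenberg inequality \cite{W83} reads
\begin{equation}\label{e:GN}
E_0(g)\ge\frac12\Big(1-\big(\norm g_2/\norm Q_2\big)^{4/n}\Big)\norm{\nabla g}_2^2 .
\end{equation}
Let $\Lambda=\frac n2+y\cdot\nabla$ and $Lw=-\frac12\Delta w+w-f'(Q)w=L_+\Re w+iL_-\Im w$, where
\[
L_+=-\tfrac12\Delta+1-pQ^{p-1},\qquad L_-=-\tfrac12\Delta+1-Q^{p-1}.
\]
By \cite{W85,Kw,CGNT}, $\ker L_-=\R Q$ and $\ker L_+=\operatorname{span}\{\pa_jQ\}$. Let $\rho$ be the radial solution of $L_+\rho=|y|^2Q$. Direct computation gives
\begin{gather}
L_+\Lambda Q=-2Q,\qquad L_-(|y|^2Q)=-2\Lambda Q,\qquad L_-(yQ)=-\nabla Q,\label{e:alg}\\
(\Lambda Q,Q)=0,\quad 2(\rho,Q)=-(\Lambda Q,|y|^2Q)=\norm{yQ}_2^2,\quad(y_jQ,\pa_kQ)=-\tfrac m2\delta_{jk}.\label{e:pair}
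\end{gather}
We use Weinstein's coercivity estimate \cite{W85} in the following form, cf.\ \cite{RS,Ma21}. There are $c_0,C_0>0$, depending only on $n$, such that for $g=Q$ or $g=\rho$,
\begin{equation}\label{e:coer}
(Lw,w)\ge c_0\norm w_{H^1}^2-C_0\big[(w,Q)^2+(w,|y|^2Q)^2+|(w,yQ)|^2+(w,ig)^2\big].
\end{equation}
(The form of $L_-$ is nonnegative with null direction $Q$. The form of $L_+$ is nonnegative on $Q^\perp$, with null directions $\Lambda Q$ and $\pa_jQ$. By \eqref{e:pair}, the bracket controls all of these directions.)

\begin{lemma}\label{l:var}
There is $\delta_0>0$ such that every $g\in H^1$ with $\norm g_2^2=m$ and $E_0(g)\le\delta_0\norm{\nabla g}_2^2$ can be written as
\[
g=e^{i\vartheta}\kappa^{-n/2}(Q+\veps)\Big(\frac{\cdot-z}\kappa\Big),\qquad
\kappa\approx\norm{\nabla g}_2^{-1},\quad\norm\veps_{H^1}^2\lesssim\kappa^2E_0(g).
\]
\end{lemma}

\begin{proof}
By the variational characterization of $Q$ \cite{W86}, such a decomposition exists with $\norm\veps_{H^1}=o(1)$ as $\delta_0\to0$. By \eqref{e:pair} and the implicit function theorem, we can adjust $\vartheta,\kappa,z$ so that $\veps$ is orthogonal to $iQ$, $|y|^2Q$ and $yQ$. The mass constraint gives $(\veps,Q)=-\frac12\norm\veps_2^2$ and, with \eqref{e:holder},
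\[
\kappa^2E_0(g)=E_0(Q+\veps)=(L\veps,\veps)+O(\norm\veps_{H^1}^{2+\sigma}).
\]
Now apply \eqref{e:coer}.
\end{proof}

Let $\cY$ be the space of smooth $g$ such that, for each $\alpha$, $|\pa^\alpha g|\le C_\alpha\la y\ra^{d_\alpha}Q$ with some $C_\alpha,d_\alpha$. A family is \emph{bounded in $\cY$} if these constants can be chosen uniformly. The radial o.d.e.\ for $Q$ and the standard limit $Q'/Q\to-\sqrt2$ at infinity give $|\pa^\alpha Q|\lesssim Q$, so $Q\in\cY$.

\begin{lemma}\label{l:Y}
If $g\in\cY$ is real and orthogonal to $\ker L_\pm$, then $L_\pm h=g$ has a solution $h\in\cY$. In particular $\rho\in\cY$.
\end{lemma}

\begin{proof}
The Fredholm alternative and elliptic regularity give a solution $h\in\bigcap_kH^k$, so $h$ and its derivatives vanish at infinity. For $d\ge1$,
\[
L_\pm(|y|^dQ)=(\sqrt2\,d+o(1))|y|^{d-1}Q\qquad\text{as }|y|\to\infty .
\]
The maximum principle holds for $L_\pm$ outside a large ball, and gives $|h|\lesssim\la y\ra^dQ$ for large $d$. Differentiating the equation and arguing by induction gives such a bound for each $\pa^\alpha h$.
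\end{proof}

\section{Virial identities and the threshold}\label{s:virial}
Let $U$ be subquadratic, let $\psi$ be a $\Sigma$-solution of \eqref{e:psi}, and set $J(t)=\int|x|^2|\psi|^2$. Let $\phi(x)$ be real and locally Lipschitz with $|\nabla\phi|\lesssim\la x\ra$. We have the standard identities
\begin{gather}
\frac d{dt}\int\phi|\psi|^2=\int\nabla\phi\cdot\bj(\psi),\qquad\frac d{dt}\int\bj(\psi)=-\int\nabla U|\psi|^2,\label{e:mom}\\
J''=4E_0(\psi)-2\int x\cdot\nabla U|\psi|^2,\label{e:vir}\\
\frac d{dt}\Big(E_0(\psi)+\int U|\psi|^2\Big)=\int U_t|\psi|^2,\qquad\frac d{dt}E_0(\psi)=-\int\nabla U\cdot\bj(\psi);\label{e:en}
\end{gather}
see \cite[Section 2]{Car11}, and \cite{Caz} for the regularization that justifies them. At the threshold mass, the current is controlled by $E_0$.

\begin{lemma}[Banica \cite{Ba}]\label{l:banica}
If $g\in\Sigma$ and $\norm g_2^2=m$, then
\[
\Big|\int\nabla\phi\cdot\bj(g)\Big|\le\sqrt{2E_0(g)}\,\norm{g\nabla\phi}_2 .
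\]
\end{lemma}

\begin{proof}
By \eqref{e:GN}, $E_0(e^{ia\phi}g)=E_0(g)+a\int\nabla\phi\cdot\bj(g)+\frac{a^2}2\norm{g\nabla\phi}_2^2\ge0$ for all $a\in\R$.
\end{proof}

Thus a solution of mass $m$ satisfies
\begin{equation}\label{e:B1}
\Big|\frac d{dt}\int\phi|\psi|^2\Big|\le\sqrt{2E_0(\psi)}\,\norm{\psi\nabla\phi}_2,\qquad
\Big|\frac d{dt}E_0(\psi)\Big|\le\sqrt{2E_0(\psi)}\,\norm{\psi\nabla U}_2 .
\end{equation}
If $|\nabla\phi|\le1$, the first inequality applied to $\phi^2$ yields
\begin{equation}\label{e:B2}
\big|\norm{\phi\psi(t_2)}_2-\norm{\phi\psi(t_1)}_2\big|\le\int_{t_1}^{t_2}\sqrt{2E_0(\psi)}\,dt,\qquad t_1<t_2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:threshold}]
(a) By \eqref{e:GN}, $Y=E_0(\psi)+\norm{\la x\ra\psi}_2^2$ controls $\norm\psi_\Sigma^2$. By \eqref{e:mom} and \eqref{e:en}, $|Y'|\lesssim\norm{\la x\ra\psi}_2\norm{\nabla\psi}_2\lesssim Y$. Gronwall's inequality rules out blowup.

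(b) Let $c>\norm Q_2$ and $u_0=c\,m^{-1/2}a^{n/2}Q(ax)$. As $a\to\infty$ we have $E_0(u_0)\to-\infty$ and $J(0)\to0$, while $J'(0)=0$. As long as $t\le1$ and $J\le1$, \eqref{e:vir} and the first identity in \eqref{e:en} give $J''\le4E_0(u_0)+C$, with $C$ independent of $a$. Take $a$ so large that this bound is at most $-2$ and $J(0)<1$. By continuity, $J(t)\le J(0)-t^2$ for all $t\in[0,1]$ in the lifespan. So the solution cannot exist on all of $[0,1]$.

The case $c=\norm Q_2$ follows by a time translation from Theorem \ref{t:main}(a), which is proved below.
\end{proof}

\section{Blowup profile in a moving frame}\label{s:profile}
Since \eqref{e:rnls} is autonomous, we take $T=0$ from now on, so that $t=-\tau<0$.

\subsection{The frame}
Fix $x_0,\xi_0\in\R^n$ and $\mu>0$. A \emph{frame} with these parameters is a pair of polynomials
\[
\ell(t)=-\mu t+O(t^3),\qquad q(t)=x_0+\xi_0t-\tfrac12\nabla U(0,x_0)t^2+O(t^3).
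\]
For small $t<0$, define $s(t)$ by $\dot s=\ell^{-2}$ and $s=(\mu^2\tau)^{-1}+O(\tau)$. Define $\eta$ by $\dot\eta=\frac12|\dot q|^2-U(t,q)$ and $\eta(0)=0$. We make the lens-type change of variables (cf.\ \cite{Car11})
\begin{equation}\label{e:frame}
\psi(t,x)=\ell^{-n/2}e^{i\Phi}v(s,y),\quad y=\frac{x-q}\ell,\quad\Phi=s+\eta+\ell\dot q\cdot y+\tfrac12\ell\dot\ell|y|^2 .
\end{equation}
In the variables $(t,x)$ we have $\nabla\Phi=\dot q+\dot\ell y$ and
\[
\Phi_t+\tfrac12|\nabla\Phi|^2=\ell^{-2}-U(t,q)+\ell\ddot q\cdot y+\tfrac12\ell\ddot\ell|y|^2 .
\]
Hence \eqref{e:psi} becomes
\begin{gather}
iv_s=D(v):=-\tfrac12\Delta v+(1+W)v-f(v),\label{e:v}\\
W=\ell^2\widetilde U(t,\ell y)+\ell^3\big(\ddot q+\nabla U(t,q)\big)\cdot y+\tfrac12\ell^3\ddot\ell|y|^2,\label{e:W}
\end{gather}
where $\widetilde U(t,x)=U(t,q+x)-U(t,q)-x\cdot\nabla U(t,q)$. We work on $s\ge s_0$, and increase $s_0$ when needed. Unless stated otherwise, constants may depend on $U$, on the frame, and on the integer $N$ below.

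Taylor's formula for $|x|\le1$, and the growth bounds on $U$ for $|x|\ge1$, give $|\widetilde U|+|x||\nabla\widetilde U|+|\pa_t\widetilde U|\lesssim|x|^2$. Also, $\ddot\ell$ and $\ddot q+\nabla U(t,q)$ vanish at $t=0$, and $\pa_s=\ell^2\pa_t$. Therefore
\begin{equation}\label{e:Wb}
|W|+\la y\ra|\nabla W|+\la y\ra^2|\nabla^2W|+s|W_s|\lesssim s^{-4}\la y\ra^2 .
\end{equation}
The potential $1+W$ is subquadratic, so Proposition \ref{p:lwp} and \eqref{e:mom}--\eqref{e:B2} apply to \eqref{e:v}. Moreover, \eqref{e:frame} preserves every norm in \eqref{e:strich}, the source terms being transformed with an extra factor $\ell^{-2}$. Thus \eqref{e:strich} holds for $1+W$ \emph{uniformly over all subintervals of} $[s_0,\infty)$.

For fixed $y$, $W$ is smooth in $t$ up to $t=0$, and its Taylor coefficients $W_k(y)$ are polynomials. For all $N$ and $\alpha$ there is $d$ such that
\begin{equation}\label{e:Wexp}
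\Big|\pa_y^\alpha\Big(W-\sum_{k=4}^Nt^kW_k\Big)\Big|\lesssim|t|^{N+1}\la y\ra^d .
\end{equation}
For $|ty|\le1$ this is Taylor's formula, since $q+\ell y$ stays bounded. For $|ty|\ge1$ it follows from the polynomial growth of each term.

\subsection{The profile}
The higher coefficients of $\ell$ and $q$ are still free. We use them to meet the solvability conditions in an expansion of $v$.

\begin{proposition}\label{p:profile}
Let $N\ge9$. For all $(x_0,\xi_0,\mu)$ there are a frame and a smooth function $R(s,y)$, $s\ge s_0$, with the following properties, where $\Psi:=iR_s-D(R)$.
\begin{enumerate}
\item[(i)] $\norm{R(s)}_2^2=m$ and $|R-Q|\le Q/2$.
\item[(ii)] $s^4(R-Q)$, $s^5R_s$ and $s^N\Psi$ are bounded in $\cY$.
\item[(iii)] $|\int\nabla W\,Q^2|+|\int y\cdot\nabla W\,Q^2|\lesssim s^{-5}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: formal solution.} For a finite sum $P=Q+\sum_{k\ge4}t^kP_k$ with $P_k\in\cY$, put $\cR=i\ell^2\pa_tP-D(P)$. Since $f(P)=Q^pf(P/Q)$ and $f$ is smooth near $1$, the Taylor coefficients $\cR_k(y)$ of $\cR$ at $t=0$ belong to $\cY$. We show by induction on $k\ge4$ that the frame and $P$ can be chosen so that
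\begin{equation}\label{e:ind}
\cR_j=0\quad(j<k),\qquad\norm P_2^2=m+O(t^k).
\end{equation}
For $k=4$, take $P=Q$ and any frame.

Assume \eqref{e:ind}. In the identity
\[
\Im(\cR\bar P)=\tfrac12\ell^2\pa_t|P|^2+\tfrac12\operatorname{div}\bj(P),
\]
take the coefficient of $t^k$ and integrate in $y$. Since $\ell^2\pa_t\norm P_2^2=O(t^{k+1})$, we obtain
\begin{equation}\label{e:solv}
(\Im\cR_k,Q)=0 .
\end{equation}
Now add $t^kP_k$ to $P$, $\beta_0t^{k-1}$ to $\ell$, and $\beta t^{k-1}$ to $q$, where $\beta_0\in\R$ and $\beta\in\R^n$. As $k-1\ge3$, we still have a frame with the same parameters. By \eqref{e:W}, $W$ changes by
\[
-c_kt^k\big(\beta\cdot y+\tfrac12\beta_0|y|^2\big)+O(t^{k+1}),\qquad c_k=\mu^3(k-1)(k-2),
\]
while $\ell^2\pa_tP$ changes by $O(t^{k+1})$. So the coefficients of order less than $k$ are unchanged, and $\cR_k$ is replaced by
\[
\cR_k-L_+\Re P_k-iL_-\Im P_k+c_k\big(\beta\cdot y+\tfrac12\beta_0|y|^2\big)Q .
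\]
By \eqref{e:solv} and Lemma \ref{l:Y}, we can solve $L_-\Im P_k=\Im\cR_k$ in $\cY$. By \eqref{e:pair}, we can choose $\beta$ so that $\Re\cR_k+c_k\beta\cdot yQ$ is orthogonal to $\nabla Q$. This function then equals $L_+h$ for some $h\in\cY$. With $\Re P_k=h+\frac12c_k\beta_0\rho$, the new coefficient vanishes for every $\beta_0$. Since $(\rho,Q)\ne0$, we can choose $\beta_0$ to cancel the coefficient of $t^k$ in $\norm P_2^2$. This proves \eqref{e:ind} for $k+1$. We stop when \eqref{e:ind} holds with $k=N+1$.

At order four we have $L_+\Re P_4=-W_4Q$ and $(P_4,Q)=0$. Pairing the equation with $\nabla Q$ and $\Lambda Q$ gives $\int\nabla W_4\,Q^2=0$ and $\int y\cdot\nabla W_4\,Q^2=0$. With \eqref{e:Wexp}, this proves (iii).

\emph{Step 2: truncation.} Choose $\delta>0$ so small that $\sum_k|t|^k|P_k|\lesssim s^{-3}Q$ for $|y|\le2s^\delta$. Let $\chi$ be a smooth cutoff, equal to $1$ on $|y|\le1$ and supported in $|y|\le2$. Set
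\[
\widetilde R=Q+\chi(s^{-\delta}y)(P-Q).
\]
Then $|\widetilde R-Q|\lesssim s^{-3}Q$, and $\widetilde R$ satisfies the first two bounds in (ii). It also satisfies the third. On $|y|\le s^\delta$ this follows from \eqref{e:ind}, \eqref{e:Wexp} and Taylor's formula for $f(P/Q)$. On $|y|\ge s^\delta$, each term of $i\widetilde R_s-D(\widetilde R)$ is bounded in $\cY$, and $1\le s^{-N}|y|^{N/\delta}$.

For the same reason, $\widetilde R-P$ and its $s$-derivative are $O(s^{-k})$ in $\cY$ for every $k$. Hence $\norm{\widetilde R}_2^2-m$ and its derivative are $O(s^{-N-1})$. The function $R=\sqrt m\,\widetilde R/\norm{\widetilde R}_2$ satisfies (i) and (ii).
\end{proof}

\section{Energy estimate near the profile}\label{s:energy}
Fix the frame and profile of Proposition \ref{p:profile}, and put
\[
\cH=-\tfrac12\Delta+1+W-f'(R),\qquad\cN=f(R+w)-f(R)-f'(R)w .
\]
The operator $\cH$ is symmetric for $(\cdot,\cdot)$. By \eqref{e:Wb} and Proposition \ref{p:profile}, the multiplication operators $\cH-L$ and $\pa_s\cH$ satisfy
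\begin{equation}\label{e:HL}
|\cH-L|+s|\pa_s\cH|\lesssim s^{-4}\la y\ra^2 .
\end{equation}

\begin{lemma}\label{l:N}
If $\norm w_{H^1}\le1$, then for every $d\ge0$,
\[
\int\la y\ra^d\Big(Q|\cN|+\big|\Im\big((f(R+w)-f(R))\bar w\big)\big|\Big)\le C_d\norm w_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
The imaginary part equals $(|R+w|^{p-1}-|R|^{p-1})\Im(R\bar w)$. So both terms are $O(Q^{p-1}|w|^2)$ where $|w|\le Q/4$, and $O(Q|w|^p)$ elsewhere. If $p\le2$, then $Q|w|^p\lesssim Q^{p-1}|w|^2$ on the second set. If $p>2$, use $H^1\subset L^p$.
\end{proof}

Let $v$ be a solution of \eqref{e:v} of mass $m$ with $\int v\bar R\neq0$. Let $\theta(s)$ be a $C^1$ argument of $\int v\bar R$, and define
\begin{equation}\label{e:dec}
v=e^{i\theta}(R+w),\qquad\nu(s)=\norm w_{H^1}+s^{-2}\norm{yw}_2 .
\end{equation}
The choice of $\theta$ and the equality of the masses give
\begin{equation}\label{e:orth}
(w,iR)=0,\qquad(w,R)=-\tfrac12\norm w_2^2 .
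\end{equation}
The next estimate is used for both existence and classification.

\begin{proposition}\label{p:improve}
There are $s_0$ and $C$ with the following property. Let $\frac52\le k\le N-3$ and $s_1\ge s_0$. Suppose that $v$ is as above on an interval $I$, where either $I=[s_1,\infty)$, or $I=[s_1,s_2]$ and $v(s_2)=R(s_2)$. If $\nu\le s^{-k}$ on $I$, then
\[
\nu\le Cs^{-k-1/2}\quad\text{and}\quad|\theta'|\le Cs^{-k}\qquad\text{on }I .
\]
\end{proposition}

\begin{proof}
Set $Z=D(R+w)-D(R)=\cH w-\cN$. Then
\begin{equation}\label{e:w}
iw_s=Z+\theta'(R+w)-\Psi .
\end{equation}
Each quantity that we integrate below vanishes at the right end of $I$, as a limit if $I$ is unbounded.

\emph{Step 1: the degenerate directions.} Differentiating $(w,iR)=0$ gives
\[
\theta'(R+w,R)=(w,iR_s)-(Z,R)+(\Psi,R),
\]
so $|\theta'|\lesssim s^{-k}$. Note that $s^{-2k}+s^{-k-4}+s^{-N}\lesssim s^{-k-5/2}$. By \eqref{e:orth},
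\begin{equation}\label{e:m1}
|(w,Q)|+|(w,iQ)|\lesssim s^{-k-5/2}.
\end{equation}
For fixed $g\in\cY$, \eqref{e:w}, \eqref{e:HL} and Lemma \ref{l:N} give
\[
\frac d{ds}(w,g)=(w,L(ig))+\theta'(Q,ig)+O(s^{-k-5/2}).
\]
Take $g=i\Lambda Q$, $|y|^2Q$, $i\nabla Q$ and $yQ$. In each case $(Q,ig)=0$. By \eqref{e:alg} and \eqref{e:m1}, up to errors $O(s^{-k-5/2})$,
\begin{align*}
(w,i\Lambda Q)'&=0,&(w,|y|^2Q)'&=-2(w,i\Lambda Q),\\
(w,i\nabla Q)'&=0,&(w,yQ)'&=-(w,i\nabla Q).
\end{align*}
Two integrations yield
\begin{equation}\label{e:m2}
|(w,|y|^2Q)|+|(w,yQ)|\lesssim s^{-k-1/2}.
\end{equation}

\emph{Step 2: the variance.} From \eqref{e:w}, after the usual truncation of the weight,
\[
\frac d{ds}\norm{yw}_2^2=2\int y\cdot\bj(w)+2\big(f(R)-f(R+w)+\theta'R-\Psi,\,i|y|^2w\big).
\]
The first term is $O(s^{2-2k})$. The second is $O(s^{-2k})$ by Lemma \ref{l:N}. Hence
\begin{equation}\label{e:m3}
\norm{yw}_2^2\lesssim s^{3-2k}.
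\end{equation}

\emph{Step 3: the energy.} The functional $\cE(g)=\frac12E_0(g)+\frac12\int(1+W)|g|^2$ has gradient $D(g)$. Put
\[
H=\cE(R+w)-\cE(R)-(D(R),w).
\]
By \eqref{e:en}, $\frac d{ds}\cE(R+w)=\frac d{ds}\cE(v)=\frac12\int W_s|R+w|^2$. The other two terms can be differentiated directly, because $R$ is a Schwartz function. This gives
\[
H'=\tfrac12\int W_s|w|^2-(R_s,\cH w)-(D(R),R_s+w_s).
\]
We have $i(R_s+w_s)=D(R)+Z+\theta'(R+w)$, as well as $(iD(R),R)=0$ and $iD(R)=-R_s-i\Psi$. Thus $(D(R),R_s+w_s)=-(R_s+i\Psi,Z+\theta'w)$, and
\[
H'=\tfrac12\int W_s|w|^2-(R_s,\cN)+(i\Psi,Z)+\theta'(R_s+i\Psi,w).
\]
By \eqref{e:Wb}, \eqref{e:m3} and Lemma \ref{l:N}, $|H'|\lesssim s^{-2k-2}+s^{-N-k}\lesssim s^{-2k-2}$. Therefore $|H|\lesssim s^{-2k-1}$.

On the other hand, \eqref{e:holder}, \eqref{e:HL} and \eqref{e:m3} give
\[
H=\tfrac12(Lw,w)+O(s^{-2k-1})+O(\norm w_{H^1}^{2+\sigma}).
\]
Apply \eqref{e:coer} with $g=Q$, use \eqref{e:m1} and \eqref{e:m2}, and absorb the last term by taking $s_0$ large. We get $\norm w_{H^1}^2\lesssim s^{-2k-1}$. Together with \eqref{e:m3}, this proves the proposition.
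\end{proof}

\section{Existence and uniqueness in the moving frame}\label{s:unique}
\subsection{The linearized flow}
Let $\cU(s,s')$ be the real-linear propagator of $i\vphi_s=\cH\vphi$. Since $f'(R)$ is a Schwartz function of $y$, $\cU$ preserves $L^2$, $\Sigma$ and the Schwartz class, as does the propagator of $-\frac12\Delta+1+W$.

\begin{lemma}\label{l:lin}
There is $K>0$, depending only on $n$ and in particular not on $N$, such that
\[
\norm{\cU(s,s')}_{L^2\to L^2}\lesssim\max(s,s')^K,\qquad s,s'\ge s_0 .
\]
\end{lemma}

\begin{proof}
For a Schwartz solution $\vphi$, set
\begin{gather*}
a_0=(\vphi,R),\quad a_1=(\vphi,i\Lambda Q),\quad a_2=(\vphi,|y|^2Q),\quad a_3=(\vphi,i\rho),\\
b_1=(\vphi,i\nabla Q),\quad b_2=(\vphi,yQ).
\end{gather*}
Since $\cH(iR)=iD(R)=-R_s-i\Psi$, we have $a_0'=-(\vphi,i\Psi)=O(s^{-N}\norm\vphi_2)$. By \eqref{e:alg} and \eqref{e:HL}, up to errors $O(s^{-4}\norm\vphi_2)$,
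\[
a_0=(\vphi,Q),\quad a_1'=2a_0,\quad a_2'=-2a_1,\quad a_3'=-a_2,\quad b_1'=0,\quad b_2'=-b_1 .
\]
So $\Gamma=\sum_{j=0}^3s^{6-2j}a_j^2+s^2|b_1|^2+|b_2|^2$ satisfies
\[
|\Gamma'|\le C_1s^{-1}\Gamma+Cs^{-2}(\Gamma+\norm\vphi_2^2),
\]
where $C_1$ is an absolute constant. Put
\[
\cG=(\cH\vphi,\vphi)+s^{-2}\norm{y\vphi}_2^2+(C_0+1)\Gamma .
\]
By \eqref{e:HL} and \eqref{e:coer} with $g=\rho$, once $s_0$ is large we have
\[
\cG\approx\norm\vphi_{H^1}^2+s^{-2}\norm{y\vphi}_2^2+\Gamma,
\]
with constants depending only on $n$. Furthermore,
\[
\frac d{ds}(\cH\vphi,\vphi)=((\pa_s\cH)\vphi,\vphi)=O(s^{-3}\cG),\qquad
\Big|\frac d{ds}\norm{y\vphi}_2^2\Big|\le2\norm{y\vphi}_2\norm{\nabla\vphi}_2+C\norm\vphi_2^2 .
\]
Thus $|\cG'|\le(C_2s^{-1}+Cs^{-2})\cG$, where $C_2$ depends only on $n$. Since $s^{-2}\norm\vphi_\Sigma^2\lesssim\cG\lesssim s^6\norm\vphi_\Sigma^2$, Gronwall's inequality gives the stated bound on $\Sigma$, in both time directions, with $K=4+C_2/2$.

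Because $\cH$ is symmetric, $(i\vphi_1,\vphi_2)$ is constant for any two solutions. That is, $(i\cU(s,s')g,h)=(ig,\cU(s',s)h)$. So the same bound holds on $\Sigma^*$. Real interpolation, $(\Sigma^*,\Sigma)_{1/2,2}=L^2$, completes the proof.
\end{proof}

From now on we fix $N=N(n)\ge9$ such that
\begin{equation}\label{e:N}
\sigma(N-4)\ge K+2 .
\end{equation}
For each $(x_0,\xi_0,\mu)$ we fix one frame and profile as in Proposition \ref{p:profile}.

\subsection{The solution attached to a profile}
\begin{proposition}\label{p:EU}
Equation \eqref{e:v} has a solution $v^\sharp$ of mass $m$, defined for large $s$, such that
\begin{equation}\label{e:close}
\norm{v^\sharp-R}_{H^1}\lesssim s^{4-N},\qquad\norm{v^\sharp-Q}_\Sigma\lesssim s^{-4}.
\end{equation}
Every $\Sigma$-solution $v$ with $\norm{v-R}_{H^1}=O(s^{4-N})$ as $s\to\infty$ coincides with $v^\sharp$.
\end{proposition}

\begin{proof}
\emph{Existence.} Take $k=N-3$ in Proposition \ref{p:improve}, and fix $s_1\ge s_0$ with $Cs_1^{-1/2}\le\frac12$. For integers $j>s_1$, let $v_j$ be the solution with $v_j(j)=R(j)$, and take $\theta(j)=0$. On any interval $[s',j]\subset[s_1,j]$, the bound $\nu\le s^{-k}$ implies $\nu\le\frac12s^{-k}$. By continuity and Proposition \ref{p:lwp}(a), $v_j$ exists on $[s_1,j]$, and there $\nu\le s^{3-N}$ and $|\theta|\lesssim s^{4-N}$. Since $N\ge9$, $v_j$ satisfies \eqref{e:close} on $[s_1,j]$, uniformly in $j$.

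A subsequence of $v_j(s_1)$ converges weakly in $\Sigma$, hence strongly in $L^2$. Let $v^\sharp$ be the solution with this limit as data at $s_1$. By \eqref{e:lip}, $v_j(s)\to v^\sharp(s)$ in $L^2$ for all $s\ge s_1$ in its lifespan. The bounds \eqref{e:close} pass to the limit, so $v^\sharp$ exists for all $s\ge s_1$.

\emph{Uniqueness.} The difference $\vphi=v-v^\sharp$ solves
\[
i\vphi_s=\cH\vphi-G,\qquad G=f(v)-f(v^\sharp)-f'(R)\vphi .
\]
By \eqref{e:holder}, H\"older's inequality, $H^1\subset L^r$ and \eqref{e:N},
\[
\norm G_{r'}\lesssim\big(\norm{v-R}_r+\norm{v^\sharp-R}_r\big)^\sigma\norm\vphi_r\lesssim s^{-K-2}\norm\vphi_r .
\]
Estimate \eqref{e:strich} holds for $\cH$ on each interval $[l,l+1]$, uniformly in $l$. To see this, treat the bounded term $f'(R)\vphi$ as an $L^1_sL^2_y$ source on a fixed number of short subintervals. For large $l$ we can then absorb $G$, and obtain $\norm\vphi_{L^r([l,l+1]\times\R^n)}\lesssim\norm{\vphi(l+1)}_2$. A second application gives
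\[
\norm{\vphi(l)-\cU(l,l+1)\vphi(l+1)}_2\lesssim l^{-K-2}\norm{\vphi(l+1)}_2 .
\]
Since $N-4>K$, Lemma \ref{l:lin} shows that $\cU(j,l)\vphi(l)\to0$ in $L^2$ as $l\to\infty$. Hence
\[
\vphi(j)=\sum_{l\ge j}\cU(j,l)\big[\vphi(l)-\cU(l,l+1)\vphi(l+1)\big],
\]
and $\norm{\vphi(j)}_2\le C\sum_{l\ge j}l^{-2}\norm{\vphi(l+1)}_2$. It follows that
\[
\sup_{l\ge j}\norm{\vphi(l)}_2\le Cj^{-1}\sup_{l\ge j}\norm{\vphi(l)}_2 .
\]
So $\vphi(j)=0$ for large $j$, and $v=v^\sharp$.
\end{proof}

\section{Minimal mass blowup for RNLS}\label{s:class}
In the next two lemmas, $\psi\in C([t_0,0),\Sigma)$ is an arbitrary solution of \eqref{e:psi} of mass $m$ with $\norm{\nabla\psi(t)}_2\to\infty$ as $t\to0$. Constants may depend on $\psi$.

\subsection{The blowup parameters}
Define
\[
x_*(t)=\frac1m\int x|\psi|^2,\qquad\xi_*(t)=\frac1m\int\bj(\psi),\qquad J_*(t)=\int|x-x_*|^2|\psi|^2 .
\]

\begin{lemma}\label{l:param}
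The energy $E_0(\psi)$ is bounded, and there are $x_0,\xi_0\in\R^n$ and $\mu>0$ such that
\[
x_*(t)=x_0+\xi_0t+O(t^2),\qquad J_*(t)=\big(\mu^2\norm{yQ}_2^2+o(1)\big)t^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{e:B1}, $Y=E_0(\psi)+\norm{\la x\ra\psi}_2^2$ satisfies $|Y'|\lesssim Y$, so it is bounded. Lemma \ref{l:var} then applies near $t=0$, with $\kappa(t)\to0$ and $\veps(t)\to0$ in $H^1$. The centers $z(t)$ are bounded, because $\norm{x\psi}_2$ is. Choose $t_j\to0$ such that $z(t_j)$ converges, and call the limit $x_0$. For $\phi=\min(|x-x_0|,d)$ we have $\norm{\phi\psi(t_j)}_2\to0$, so \eqref{e:B2} gives $\norm{\phi\psi(t)}_2\le C|t|$ uniformly in $d$. Letting $d\to\infty$, we find
\[
\norm{(x-x_0)\psi(t)}_2\lesssim|t| .
\]
In particular $x_*\to x_0$ and $J_*\to0$. By \eqref{e:mom}, $x_*'=\xi_*$ and $\xi_*'$ is bounded. This gives the expansion of $x_*$.

Let $g=e^{-i\xi_*\cdot x}\psi$ and $E_*=E_0(g)=E_0(\psi)-\frac m2|\xi_*|^2\ge0$. Since $\int\bj(g)=0$, \eqref{e:mom} and \eqref{e:en} give
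\[
E_*'=-\int\big(\nabla U(t,x)-\nabla U(t,x_*)\big)\cdot\bj(g),\qquad J_*'=2\int(x-x_*)\cdot\bj(g).
\]
By Lemma \ref{l:banica} and the bound on $\nabla^2U$,
\[
|E_*'|+|J_*'|\lesssim\sqrt{E_*J_*}\le E_*+J_* .
\]
So $\log(E_*+J_*)$ is Lipschitz on $[t_0,0)$. As $J_*\to0$, the energy $E_*$ has a \emph{positive} limit $e_*$, and $J_*'\to0$. Finally, \eqref{e:mom} and \eqref{e:vir} give
\[
J_*''=4E_*-2\int(x-x_*)\cdot\nabla U|\psi|^2\to4e_* .
\]
Hence $J_*=(2e_*+o(1))t^2$, and we set $\mu^2=2e_*/\norm{yQ}_2^2$.
\end{proof}

\subsection{A first rate of convergence}
Take the frame and profile fixed for these $(x_0,\xi_0,\mu)$, and define $v$ by \eqref{e:frame}.

\begin{lemma}\label{l:first}
The decomposition \eqref{e:dec} is defined for large $s$, and $\nu(s)\lesssim s^{-3}$.
\end{lemma}

\begin{proof}
\emph{Step 1: decay of the energy.} Since $x_*-q=O(t^2)$, Lemma \ref{l:param} gives
\begin{equation}\label{e:lim}
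\int y|v|^2\to0,\qquad\int|y|^2|v|^2\to\norm{yQ}_2^2\qquad(s\to\infty).
\end{equation}
In particular $\norm{\psi\nabla\Phi}_2=\norm{(\dot q+\dot\ell y)v}_2$ is bounded. By Lemma \ref{l:banica},
\[
E_0(v)=\ell^2\Big(E_0(\psi)-\int\nabla\Phi\cdot\bj(\psi)+\tfrac12\norm{\psi\nabla\Phi}_2^2\Big)\to0 .
\]
By \eqref{e:B1} and \eqref{e:Wb}, $|\frac d{ds}E_0(v)|\lesssim s^{-4}\sqrt{E_0(v)}$. Integrating from infinity, we get
\begin{equation}\label{e:E6}
\sqrt{E_0(v)}\lesssim s^{-3}.
\end{equation}
The uncertainty principle $m\le\frac2n\norm{\nabla v}_2\norm{yv}_2$ bounds $\norm{\nabla v}_2$ from below. So Lemma \ref{l:var} applies to $v(s)$ for large $s$. It gives parameters $\vartheta,\kappa,z$ with $\kappa\lesssim1$ and $\norm\veps_{H^1}\lesssim s^{-3}$. By \eqref{e:lim}, $z$ is bounded.

\emph{Step 2: convergence of the density.} Let $\phi_d=(|y|-d)_+$. By \eqref{e:B2} and \eqref{e:E6},
\begin{equation}\label{e:tail}
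\big|\norm{\phi_dv(s')}_2-\norm{\phi_dv(s)}_2\big|\le Cs^{-2}\qquad(s'\ge s),
\end{equation}
uniformly in $d$. Hence $\lim_{d\to\infty}\limsup_{s\to\infty}\int_{|y|>2d}|y|^2|v|^2=0$.

Suppose that $(\kappa,z)\to(\kappa_\infty,z_\infty)$ along a sequence $s_j\to\infty$, where $\kappa_\infty\ge0$. Then
\[
\int\phi|v(s_j)|^2\to\int\phi(z_\infty+\kappa_\infty y)Q^2\,dy
\]
for bounded continuous $\phi$. By the tail bound, this extends to continuous $\phi=O(\la y\ra^2)$. Now \eqref{e:lim} forces $z_\infty=0$ and $\kappa_\infty=1$. Thus $(\kappa,z)\to(1,0)$, and $\int\phi|v|^2\to\int\phi Q^2$ for all such $\phi$. Integrating \eqref{e:B1} from infinity, and letting $s'\to\infty$ in \eqref{e:tail}, we obtain
\begin{gather}
\Big|\int\phi\,(|v|^2-Q^2)\Big|\le Cs^{-2}\qquad\text{whenever }|\nabla\phi|\le\la y\ra,\label{e:weak}\\
\norm{\phi_dv(s)}_2\le\norm{\phi_dQ}_2+Cs^{-2},\label{e:tail2}
\end{gather}
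with $C$ independent of $\phi$ and $d$.

\emph{Step 3: the moments.} For fixed $s$, apply \eqref{e:weak} to constant multiples of $s^4\pa_jW$ and $s^4y\cdot\nabla W$, as \eqref{e:Wb} allows. With Proposition \ref{p:profile}(iii), this gives
\[
\Big|\int\nabla W|v|^2\Big|+\Big|\int y\cdot\nabla W|v|^2\Big|\lesssim s^{-5}.
\]
By \eqref{e:mom}, \eqref{e:vir} and \eqref{e:E6}, both moments in \eqref{e:lim} have second derivative $O(s^{-5})$. Since the moments converge, their first derivatives tend to zero, and
\begin{equation}\label{e:mom3}
\int y|v|^2=O(s^{-3}),\qquad\int|y|^2|v|^2=\norm{yQ}_2^2+O(s^{-3}).
\end{equation}

Write $e^{-i\vartheta}v=Q_{\kappa,z}+h$, where $Q_{\kappa,z}=\kappa^{-n/2}Q((\cdot-z)/\kappa)$ and $\norm h_{H^1}\lesssim s^{-3}$. By \eqref{e:tail2} with $d=s$,
\[
\norm{yh}_2\le d\norm h_2+\norm{\phi_dv}_2+\norm{\phi_dQ_{\kappa,z}}_2\lesssim s^{-2}.
\]
So the two moments equal $mz+O(s^{-3})$ and $\kappa^2\norm{yQ}_2^2+m|z|^2+O(s^{-3})$. Comparing with \eqref{e:mom3} gives $|z|+|\kappa-1|\lesssim s^{-3}$. Therefore
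\[
\norm{e^{-i\vartheta}v-R}_{H^1}\lesssim s^{-3},\qquad\norm{y(e^{-i\vartheta}v-R)}_2\lesssim s^{-2}.
\]
Finally $\int v\bar R=me^{i\vartheta}+O(s^{-3})$, so $|e^{i\theta}-e^{i\vartheta}|\lesssim s^{-3}$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
\begin{proof}
\emph{Construction of $u_\ba$.} Given $\ba=(x_0,\zeta,\mu,\theta_0)$, put $\xi_0=\zeta+Mx_0$. Let $v^\sharp$ be the solution in Proposition \ref{p:EU} for $(x_0,\xi_0,\mu)$. Define $\psi$ by \eqref{e:frame} with $v=e^{i\theta_0}v^\sharp$. Let $u_\ba$ be the maximal extension of $\psi(t,e^{tM}x)$. It has mass $m$.

By \eqref{e:close}, $e^{i(\Phi-s)}v^\sharp=Q+O(\tau)$ in $H^1_y$. Moreover $Q$ is radial, and
\[
e^{-tM}q=x_0-\tau\zeta+O(\tau^2),\qquad\ell=\mu\tau(1+O(\tau^2)),\qquad s=(\mu^2\tau)^{-1}+O(\tau).
\]
So, in the variable $y'=(x-x_0+\tau\zeta)/(\mu\tau)$,
\[
u_\ba=(\mu\tau)^{-n/2}e^{i\theta_0+i/(\mu^2\tau)}\big(Q+O_{H^1}(\tau)\big)(y').
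\]
The function $S_\ba$ has the same form, since $|x-x_0|^2/(2\tau)=\frac\tau2|\mu y'-\zeta|^2$. This proves \eqref{e:asymp} and shows that $u_\ba$ blows up at $t=0$.

\emph{Distinct parameters.} Suppose that $\norm{S_\ba-S_{\ba'}}_2\to0$. Comparing the moduli after rescaling by $\tau$ gives $x_0=x_0'$, and then $(\zeta,\mu)=(\zeta',\mu')$. The phases must then agree as well, so $\ba=\ba'$. In particular the map $\ba\mapsto u_\ba$ is injective.

\emph{Proof of (b).} Let $u$ have mass $m$ and blow up at $t=0$. Let $v$ be as in Lemma \ref{l:first}, so that $\nu\le s^{-5/2}$ for large $s$. By Proposition \ref{p:improve}, if $\frac52\le k\le N-3$ and $\nu\le s^{-k}$ for large $s$, then $\nu\le s^{-k-1/4}$ for large $s$. After finitely many steps we reach $\nu\le s^{3-N}$ and $|\theta'|\lesssim s^{3-N}$. So $\theta$ has a limit $\theta_0$, and
\[
\norm{e^{-i\theta_0}v-R}_{H^1}\lesssim s^{4-N}.
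\]
Proposition \ref{p:EU} gives $v=e^{i\theta_0}v^\sharp$. That is, $u=u_\ba$ with $\ba=(x_0,\xi_0-Mx_0,\mu,\theta_0)$.

\emph{Uniqueness in (a).} Let $u$ be a $\Sigma$-solution with $\norm{u-S_\ba}_2\to0$. Then $u$ has mass $m$. It has no $L^2$ limit at $t=0$, so it blows up there. By (b), $u=u_{\ba'}$ for some $\ba'$. Then $\norm{S_\ba-S_{\ba'}}_2\to0$, and $\ba'=\ba$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:energy}]
By \eqref{e:close}, $v=e^{i\theta_0}Q+O(\tau^4)$ in $\Sigma$. So $E_0(v)$ and $\int\la y\ra|\bj(v)|$ are $O(\tau^4)$. From \eqref{e:frame} we get $\norm{\nabla\psi}_2^2=\ell^{-2}\norm{\nabla Q}_2^2+O(1)$, which gives the rate. We also get, as $t\to0$,
\begin{gather*}
E_0(\psi)\to\frac m2|\xi_0|^2+\frac{\mu^2}2\norm{yQ}_2^2,\qquad\int U|\psi|^2\to mV(x_0),\\
\int Mx\cdot\bj(\psi)\to m\,Mx_0\cdot\xi_0 .
\end{gather*}
The conserved energy is $E_{A,V}(u)=E_0(\psi)+\int U|\psi|^2-\int Mx\cdot\bj(\psi)$. Substituting $\xi_0=\zeta+Mx_0$ gives the stated formula. The range of energies follows because every $\ba\in\mathcal P$ occurs.
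\end{proof}

\section{Concluding remarks}
1. The proof of Theorem \ref{t:main} uses only that $U$ is subquadratic. The classification therefore holds for \eqref{e:psi} with any such time-dependent potential, for instance a harmonic trap whose axes and frequencies vary smoothly.

2. The two orthogonality conditions at order four in Proposition \ref{p:profile} give
\[
W_4(y)=\frac{\mu^4}2\Big(y\cdot\nabla^2V(x_0)y-\frac{\Delta V(x_0)}n|y|^2\Big).
\]
Thus the frame absorbs the isotropic part of the trap. The anisotropic part deforms the profile at order $(T-t)^4$.

3. We have not treated the case $p>1+4/n$ of the question in \cite{BHHZ}, nor a variable coefficient $\lambda(x)$. At a nondegenerate maximum of $\lambda$, the perturbation in \eqref{e:v} has size $s^{-2}$ instead of $s^{-4}$. That is the regime of \cite{RS}, and the estimates above do not cover it.

\begin{thebibliography}{99}
\bibitem{AMS} P. Antonelli, D. Marahrens, C. Sparber, \emph{On the Cauchy problem for nonlinear Schr\"odinger equations with rotation}, Discrete Contin. Dyn. Syst. 32 (2012).
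\bibitem{Ba} V. Banica, \emph{Remarks on the blow-up for the Schr\"odinger equation with critical mass on a plane domain}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 3 (2004).
\bibitem{BCD} V. Banica, R. Carles, T. Duyckaerts, \emph{Minimal blow-up solutions to the mass-critical inhomogeneous NLS equation}, Comm. Partial Differential Equations 36 (2011).
\bibitem{BHHZ} N. Basharat, H. Hajaiej, Y. Hu, S. Zheng, \emph{Threshold for blowup and stability for nonlinear Schr\"odinger equation with rotation}, arXiv:2002.04722.
\bibitem{BHZ} N. Basharat, Y. Hu, S. Zheng, \emph{Blowup rate for mass critical rotational nonlinear Schr\"odinger equations}, arXiv:1709.07517.
\bibitem{Car02} R. Carles, \emph{Critical nonlinear Schr\"odinger equations with and without harmonic potential}, Math. Models Methods Appl. Sci. 12 (2002).
\bibitem{Car11} R. Carles, \emph{Nonlinear Schr\"odinger equation with time dependent potential}, Commun. Math. Sci. 9 (2011); arXiv:0910.4893.
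\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes 10, AMS, 2003.
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. 39 (2007).
\bibitem{Dinh} V. D. Dinh, \emph{The 3D nonlinear Schr\"odinger equation with a constant magnetic field revisited}, arXiv:2201.02690.
\bibitem{Fu} D. Fujiwara, \emph{Remarks on convergence of the Feynman path integrals}, Duke Math. J. 47 (1980).
\bibitem{Kw} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989).
\bibitem{LMR} S. Le Coz, Y. Martel, P. Rapha\"el, \emph{Minimal mass blow up solutions for a double power nonlinear Schr\"odinger equation}, Rev. Mat. Iberoam. 32 (2016).
\bibitem{Ma20} N. Matsui, \emph{Minimal mass blow-up solutions for nonlinear Schr\"odinger equations with a potential}, arXiv:2007.15968.
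\bibitem{Ma21} N. Matsui, \emph{Minimal-mass blow-up solutions for inhomogeneous nonlinear Schr\"odinger equations with growth potentials}, arXiv:2108.06205.
\bibitem{Me90} F. Merle, \emph{Construction of solutions with exactly $k$ blow-up points for the Schr\"odinger equation with critical nonlinearity}, Comm. Math. Phys. 129 (1990).
\bibitem{Me93} F. Merle, \emph{Determination of blow-up solutions with minimal mass for nonlinear Schr\"odinger equations with critical power}, Duke Math. J. 69 (1993).
\bibitem{RS} P. Rapha\"el, J. Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. 24 (2011).
\bibitem{W83} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. 87 (1983).
\bibitem{W85} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985).
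\bibitem{W86} M. I. Weinstein, \emph{On the structure and formation of singularities in solutions to nonlinear dispersive evolution equations}, Comm. Partial Differential Equations 11 (1986).
\end{thebibliography}

\end{document}
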